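# A short proof of the comparison between the relative Chern character and Beilinson's regulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tamme proved that his version of Karoubi's relative Chern character lifts Beilinson's regulator for every smooth complex variety. We give a short proof in the ordinary Deligne–Beilinson complex. Topologically trivialized bundles are classified by maps to an explicit acyclic bisimplicial set. The difference of the two characters is pulled back from that set, and so it vanishes.

## 1. Introduction

A *variety* is a smooth separated scheme of finite type over $\mathbf C$. Fix $n\ge1$ and a subgroup $\Lambda\subset\mathbf C$ containing $(2\pi\sqrt{-1})^n/n!$. We write $H^*_{\mathcal D}(X,\Lambda)$ for Deligne–Beilinson cohomology formed with the coefficients $\Lambda$ and the step $\mathrm{Fil}^n$ of the Hodge filtration. Relative K-theory is the homotopy fibre of the map from algebraic to topological K-theory.

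**Theorem.** *For every variety $X$ and every $i>0$, the following square commutes.*

$$
\begin{array}{ccc}
K_i^{\rm rel}(X)&\longrightarrow&K_i(X)\\[3pt]
{\scriptstyle(-1)^{n-1}\mathrm{Ch}^{\rm rel}_{n,i}}\Big\downarrow&&\Big\downarrow{\scriptstyle\mathrm{Ch}^{\mathcal D}_{n,i}}\\[3pt]
H^{2n-i-1}(X,\mathbf C)/\mathrm{Fil}^n&\xrightarrow{\ \ j\ \ }&H^{2n-i}_{\mathcal D}(X,\Lambda)
\end{array}
$$

For $\Lambda=\mathbf Q(n)$ this is the main theorem of Tamme's thesis [T1, Theorems 3.11 and 3.14]; see [T2] for the journal version. For $n\le0$ the lower groups vanish. The relative character originates with Karoubi [Ka], and the regulator with Beilinson [Be].

**Previous proofs.** The relative character is a secondary class of an algebraic bundle with a topological trivialization $\alpha$. The difficulty is that $\alpha$ is not a morphism of simplicial manifolds, so it does not act on the usual singular cochains.

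Tamme resolves this by changing the complexes. His proof in [T1] has three parts.

1. He builds a model of Deligne–Beilinson cohomology adapted to such maps, using compatible singular cochains, a shuffle comparison and modified differential forms (§2.4).
2. He introduces relative and Deligne–Beilinson cohomology groups that depend on the bundle, and compares refined Chern classes in them (§§2.3, 2.5).
3. He identifies the primary classes using a filtered version of Dupont's theorem, a Whitney formula, and a projective bundle theorem for truncated de Rham complexes (§§1.1–1.3, 2.2).

Bunke and Tamme [BT] later gave another treatment, with real coefficients. They construct the regulator as a map of sheaves of spectra, identify it with Beilinson's, and define a relative character as an induced map on homotopy fibres. Their comparison rests on that ∞-categorical construction.

**What is new.** We keep the ordinary complexes and enlarge the target of $\alpha$. It then becomes an ordinary map to a bisimplicial set $U$, and two explicit contractions show that $U$ is acyclic. No Hodge filtration on $U$ is needed, because the two cocycles being compared have the same logarithmic component, which cancels.

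This replaces parts 1 and 2 by two elementary lemmas and one cochain identity. Part 3 reduces to a sign computation on the diagonal torus. We prove the theorem for Tamme's own character, and coefficient groups smaller than $\mathbf Q(n)$ come at no extra cost.

**Credit.** Transgression in a contractible total space goes back to Chern–Simons [CS] and Cheeger–Simons [ChS], and is also central in [T1]. Treating forms as smooth singular cochains follows [ChS] and [DHZ]. Lemma 1 is an elementary relative of the fact that the fibre of a homotopification map has trivial homotopification; see [BNV], and [Bu] for the link with relative K-theory.

Section 2 defines the maps in the theorem and states the classical results used. Section 3 is the proof. Section 4 checks that our formula for the secondary class agrees with Tamme's definition. From [T1] we take only definitions.

## 2. The maps in the theorem

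### 2.1 Complexes

For a bisimplicial set $T$ and an abelian group $M$, let $C(T;M)$ be the total complex of $M$-valued functions on the sets $T_{p,q}$. Its differential is $D=\delta'+(-1)^p\delta''$, where $\delta'$ and $\delta''$ are the alternating sums of face maps in $p$ and in $q$.

For a simplicial manifold $Z$, put
$$(\mathrm{Sing}\,Z)_{p,q}=C^\infty(\Delta^q,Z_p),\qquad C(Z;M)=C(\mathrm{Sing}\,Z;M).$$
This complex computes $H^*(Z,M)$. Integration embeds the total complex $A(Z)$ of smooth complex forms on the $Z_p$ as a subcomplex of $C(Z;\mathbf C)$. For an ordinary manifold, the same symbols denote the ordinary complexes.

For a variety $V$, let $L(V)\subset A(V)$ consist of the forms that extend to sections of
$$\bigoplus_{a\ge n,\ b\ge0}\Omega^a_{\overline V}(\log N)\otimes_{\mathcal O}\mathcal A^{0,b}_{\overline V}$$
on some smooth compactification $\overline V$ with normal crossings boundary $N$. This subcomplex is functorial in $V$. Taking total complexes defines $L(Z)\subset A(Z)$ for simplicial varieties.

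By Deligne [D2, §3.2; D3, §8], the map $H^k(L(Z))\to H^k(Z,\mathbf C)$ is injective with image $\mathrm{Fil}^n$. Hence
$$H^k(A(Z)/L(Z))=H^k(Z,\mathbf C)/\mathrm{Fil}^n.$$

Deligne–Beilinson cohomology [Be, EV] is the cohomology of the usual cone, whose degree $k$ term and differential are
$$C^k(Z;\Lambda)\oplus L^k(Z)\oplus C^{k-1}(Z;\mathbf C),\qquad D(a,f,h)=(Da,\ Df,\ a-f-Dh).\tag{1}$$
With the sign convention of [T1, §2.5], the map $j$ is
$$j[\kappa]=[(0,\ D\kappa,\ -\kappa)]\qquad\text{for }\kappa\in A^{k-1}(Z)\text{ with }D\kappa\in L^k(Z).\tag{2}$$
Its image is the kernel of $H^k_{\mathcal D}(Z,\Lambda)\to H^k(Z,\Lambda)$.

A *Dupont form* on $Z$ is a family of forms $\varphi_p$ on $\Delta^p\times Z_p$ satisfying
$$(\delta^l\times1)^*\varphi_p=(1\times\partial_l)^*\varphi_{p-1}\quad\text{on }\Delta^{p-1}\times Z_p\qquad(0\le l\le p),\tag{3}$$
where $\delta^l$ is the inclusion of the $l$-th face. Dupont forms make up a differential graded algebra $A_\Delta(Z)$.

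Orient $\Delta^p$ by $dt_1\wedge\dots\wedge dt_p$, where $t_0,\dots,t_p$ are the barycentric coordinates, and set $(I\varphi)_p=\int_{\Delta^p}\varphi_p$. By Dupont [Du, §2], $I:A_\Delta(Z)\to A(Z)$ is a chain map inducing a ring isomorphism on cohomology.

### 2.2 The universal bundle

Let $G=\mathrm{GL}_r(\mathbf C)$, and let $B$ be its nerve, so $B_p=G^p$. Let $E_p=G^{p+1}$, with faces that delete an entry and degeneracies that repeat one. The universal bundle is
$$\pi:E\to B,\qquad(g_0,\dots,g_p)\mapsto(g_0g_1^{-1},\dots,g_{p-1}g_p^{-1}).$$
We use two classical facts.

* The ring $H^*(B,\mathbf Z)$ is polynomial on the Chern classes. Restriction to the diagonal torus is injective on integral and on complex cohomology [Bo].
* $H^{2n}(B,\mathbf C)=\mathrm{Fil}^nH^{2n}(B,\mathbf C)$ [D3, 9.1.1].

As in [T1, §2.2], the first Chern class for $r=1$ is normalized to be the class of $dz/z\in A^1(B_1)$. The Chern character $\mathrm{ch}_n\in H^{2n}(B,\Lambda)\subset H^{2n}(B,\mathbf C)$ restricts on the torus to $\frac1{n!}\sum_m x_m^n$, where $x_m=[dz_m/z_m]$. The universal Beilinson class $\mathrm{ch}_n^{\mathcal D}\in H^{2n}_{\mathcal D}(B,\Lambda)$ is the lift of $\mathrm{ch}_n$. It exists by the second fact, and it is unique because $H^{2n-1}(B,\mathbf C)=0$.

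The standard connection on $\Delta^p\times E_p\to\Delta^p\times B_p$ is $\omega=\sum_l t_l\,g_l^{-1}dg_l$. Its Chern character form $\theta\in A_\Delta^{2n}(B)$ and its Chern–Simons form $\tau\in A_\Delta^{2n-1}(E)$ are given by
$$\pi^*\theta=\frac1{n!}\mathrm{Tr}\big((d\omega+\omega^2)^n\big),\qquad
\tau=\frac1{(n-1)!}\int_0^1\mathrm{Tr}\big(\omega\,(s\,d\omega+s^2\omega^2)^{n-1}\big)\,ds .$$
They satisfy $d\theta=0$ and $d\tau=\pi^*\theta$ [CS]. Moreover,
$$[I\theta]=(-1)^n\mathrm{ch}_n.\tag{4}$$

To check (4), first take $r=n=1$. Then $\pi^*\theta=\sum_l dt_l\wedge d\log g_l$ has degree one in the simplex direction, so $I\theta$ is concentrated on $B_1$. On $\Delta^1\times B_1$ we have $\theta=-dt_1\wedge dz/z$, where $z=g_0g_1^{-1}$. Thus $I\theta=-dz/z$. For general $r$ and $n$, multiplicativity of $I$ shows that $[I\theta]$ restricts on the torus to $\frac1{n!}\sum_m(-x_m)^n$. This proves (4).

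By the second fact, we can choose $\eta\in A^{2n-1}(B)$ with
$$c:=I\theta+D\eta\ \in\ L^{2n}(B).\tag{5}$$

### 2.3 The secondary class

A *topologically trivialized bundle* on a simplicial variety $Y$ consists of an algebraic morphism $g:Y\to B$ and smooth maps $\alpha_p:\Delta^p\times Y_p\to E_p$ such that
$$\pi\alpha_p(t,y)=g_p(y),\qquad \phi^*\big(\alpha_p(\phi_*t',y)\big)=\alpha_{p'}(t',\phi^*y)\tag{6}$$
for every monotone map $\phi:[p']\to[p]$. The forms $(\mathrm{pr}_1,\alpha_p)^*\tau_p$ define a Dupont form $\alpha^*\tau$ on $Y$. Put
$$\kappa=I\alpha^*\tau+g^*\eta\ \in\ A^{2n-1}(Y).$$
Then $D\kappa=g^*c$ lies in $L(Y)$. The *relative Chern character class* is
$$\mathrm{Ch}_n^{\rm rel}(g,\alpha)=-[\kappa]\ \in\ H^{2n-1}(Y,\mathbf C)/\mathrm{Fil}^n.\tag{7}$$

Two choices of $\eta$ differ by a cocycle of $A(B)/L(B)$ of degree $2n-1$. That cocycle is a coboundary, since $H^{2n-1}(B,\mathbf C)=0$. So (7) does not depend on $\eta$. It is also unchanged by the inclusion $\mathrm{GL}_r\subset\mathrm{GL}_{r+1}$, under which $\theta$, $\tau$ and condition (5) restrict.

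### 2.4 The characters on K-theory

These definitions are those of [T1, §§3.2–3.5].

Let $S$ be a finite simplicial set, and let $X\otimes S$ be the simplicial variety $[p]\mapsto\coprod_{S_p}X$. For an $i$-cycle $z=\sum m_\sigma\sigma$ of $S$ and a cochain $\varphi\in C^k(X\otimes S;M)$, the slant product is
$$\varphi/z=(-1)^{i(k+1)}\sum m_\sigma\,\varphi_\sigma\ \in\ C^{k-i}(X;M).$$
Here $\varphi_\sigma$ is the component of $\varphi$ on the copy of $X$ indexed by $\sigma$. The sign is trivial for $k=2n-1$, and it ensures that $(D\varphi)/z=D(\varphi/z)$.

The slant product preserves $A$ and $L$. It therefore acts on $A/L$ and, componentwise, on the complex (1). By (2), it commutes with $j$.

Suppose first that $X=\operatorname{Spec}R$. Consider the simplicial group
$$\mathcal G_p=\varinjlim_r C^\infty(\Delta^p\times X,\mathrm{GL}_r(\mathbf C)).$$
Applying the constructions $E$ and $B$ and taking diagonals gives a Kan fibration $E\mathcal G\to B\mathcal G$ with contractible total space. Its base is the model for topological K-theory. The map $|B\mathrm{GL}(R)|\to|B\mathcal G|$ extends over the plus construction. Set
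$$\mathcal F=B\mathrm{GL}(R)\times_{B\mathcal G}E\mathcal G,\qquad
\widetilde{\mathcal F}=|B\mathrm{GL}(R)|^+\times_{|B\mathcal G|}|E\mathcal G|,\qquad
K_i^{\rm rel}(X)=\pi_i\widetilde{\mathcal F}.$$

The pullback of an acyclic map along a fibration is acyclic [Ber, (4.1)]. Hence $H_*(\mathcal F)\cong H_*(\widetilde{\mathcal F})$, and the Hurewicz maps give a commutative square
$$
\begin{array}{ccc}
K_i^{\rm rel}(X)&\longrightarrow&K_i(X)\\
\downarrow&&\downarrow\\
H_i(\mathcal F,\mathbf Z)&\longrightarrow&H_i(B\mathrm{GL}(R),\mathbf Z).
\end{array}\tag{8}
$$

A $p$-simplex of $B\mathrm{GL}(R)$ is an algebraic map $X\to B_p$, for some $r$. A $p$-simplex of $\mathcal F$ is such a map together with a smooth lift $\Delta^p\times X\to E_p$. So, for large $r$, a finite simplicial subset $S'\subset B\mathrm{GL}(R)$ gives a tautological morphism $g':X\otimes S'\to B$. Likewise, a finite simplicial subset $S\subset\mathcal F$ gives a tautological pair $(g,\alpha)$ on $X\otimes S$ satisfying (6).

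For $x\in K_i^{\rm rel}(X)$ and $x'\in K_i(X)$, represent the Hurewicz images by cycles $z$ and $z'$ in such subsets $S$ and $S'$. Then
$$\mathrm{Ch}^{\rm rel}_{n,i}(x)=\mathrm{Ch}^{\rm rel}_n(g,\alpha)/z,\qquad
\mathrm{Ch}^{\mathcal D}_{n,i}(x')=(g'^*\mathrm{ch}_n^{\mathcal D})/z'.\tag{9}$$

For general $X$, choose a torsor $W\to X$ under a vector bundle with $W$ affine (Jouanolou–Thomason [W, Proposition 4.4]). Pullback to $W$ is an isomorphism on $K_i$ and on both cohomology groups in the theorem. By definition $K_i^{\rm rel}(X)=K_i^{\rm rel}(W)$, and the top and vertical maps of the square are transported from $W$.

## 3. The proof

Define
$$U_{p,q}=\{\,\beta:\Delta^p\times\Delta^q\to E_p\ \text{smooth}\ :\ \pi\beta(t,y)\text{ does not depend on }t\,\}.$$
Monotone maps $\phi:[p']\to[p]$ and $\psi:[q']\to[q]$ act by $\beta\mapsto\phi^*\circ\beta\circ(\phi_*\times\psi_*)$. This makes $U$ a bisimplicial set, and $\beta\mapsto\pi\beta$ is a bisimplicial map $\rho:U\to\mathrm{Sing}\,B$.

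By (6), every topologically trivialized bundle $(g,\alpha)$ on $Y$ defines a bisimplicial map
$$u:\mathrm{Sing}\,Y\to U,\qquad u(s)=\alpha_p\circ(1\times s)\quad\text{for }s:\Delta^q\to Y_p,$$
and $\rho u=g$.

**Lemma 1.** *For every abelian group $M$ and every $k>0$, we have $H^k(C(U;M))=0$.*

*Proof.* A map of first-quadrant double complexes that is a quasi-isomorphism on every column, or on every row, is a quasi-isomorphism on total complexes. We apply this twice.

The maps $\beta$ that are independent of $t$ form a bisimplicial subset $\mathrm{Sing}\,E\subset U$. Fix $p$ and a vertex $e$ of $\Delta^p$. Regard a $q$-simplex $\lambda$ of the simplicial interval $\Delta[1]$ as an affine map $\Delta^q\to[0,1]$. The formula
$$(\beta,\lambda)\longmapsto\Big[(t,y)\mapsto\beta\big((1-\lambda(y))\,t+\lambda(y)\,e,\ y\big)\Big]$$
does not change $\pi\beta$, so it defines a simplicial map $U_{p,\bullet}\times\Delta[1]\to U_{p,\bullet}$. This map is a deformation retraction onto $(\mathrm{Sing}\,E)_{p,\bullet}$. Hence restriction $C(U;M)\to C(E;M)$ is a quasi-isomorphism.

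Now fix $q$ and put $V=C^\infty(\Delta^q,G)$. Then $(\mathrm{Sing}\,E)_{p,q}=V^{p+1}$, with faces that delete an entry. The operator
$$(Q\varphi)(v_0,\dots,v_{p-1})=\varphi(1,v_0,\dots,v_{p-1})$$
satisfies $\delta'Q+Q\delta'=\mathrm{id}$ in degrees $p>0$. In degree $0$, the $\delta'$-cocycles are the constants. Hence the map from $\mathrm{Sing}\,E$ to the bisimplicial point induces a quasi-isomorphism. ∎

**Lemma 2.** *There is a cochain $\gamma\in C^{2n-1}(U;\mathbf C)$ such that $D\gamma=\rho^*c$, and such that $u^*\gamma=\kappa$ for every $(g,\alpha)$.*

*Proof.* For $\varphi\in A_\Delta^k(E)$, define $J\varphi\in C^k(U;\mathbf C)$ by
$$(J\varphi)(\beta)=\int_{\Delta^p\times\Delta^q}(\mathrm{pr}_1,\beta)^*\varphi_p\qquad(\beta\in U_{p,q},\ p+q=k).$$
Apply Stokes' theorem to $(Jd\varphi)(\beta)$, using
$$\partial(\Delta^p\times\Delta^q)=\partial\Delta^p\times\Delta^q+(-1)^p\,\Delta^p\times\partial\Delta^q.$$
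By (3), the integral over the $l$-th face of the first kind is the value of $J\varphi$ on $\partial_l\circ\beta\circ(\delta^l\times1)$. The integral over the $l$-th face of the second kind is its value on $\beta\circ(1\times\delta^l)$. These are exactly the faces of $\beta$ in $U$, so $Jd=DJ$.

Since $\pi\beta$ is independent of $t$, Fubini's theorem gives $J\pi^*\theta=\rho^*I\theta$. It also gives $u^*J\tau=I\alpha^*\tau$. Put $\gamma=J\tau+\rho^*\eta$. Then
$$D\gamma=\rho^*(I\theta+D\eta)=\rho^*c,\qquad u^*\gamma=I\alpha^*\tau+g^*\eta=\kappa.\qquad∎$$

**Proposition 3.** *For every topologically trivialized bundle $(g,\alpha)$ on a simplicial variety $Y$,*
$$j\big((-1)^{n-1}\mathrm{Ch}_n^{\rm rel}(g,\alpha)\big)=g^*\mathrm{ch}_n^{\mathcal D}\quad\text{in }H^{2n}_{\mathcal D}(Y,\Lambda).$$

*Proof.* Choose a cocycle $a\in C^{2n}(B;\Lambda)$ representing $(-1)^n\mathrm{ch}_n$. By (4) and (5), $a-c=Dh$ for some $h\in C^{2n-1}(B;\mathbf C)$. Then $(a,c,h)$ is a cocycle of (1). By uniqueness of the lift, it represents $(-1)^n\mathrm{ch}_n^{\mathcal D}$.

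Lemma 1 with $M=\Lambda$ gives $b\in C^{2n-1}(U;\Lambda)$ with $Db=\rho^*a$. By Lemma 2,
$$D(b-\gamma-\rho^*h)=\rho^*(a-c-Dh)=0.$$
Lemma 1 with $M=\mathbf C$ now gives $w\in C^{2n-2}(U;\mathbf C)$ with $Dw=b-\gamma-\rho^*h$. Pull back by $u$. In the complex (1) for $Y$ we obtain
$$D(u^*b,\ 0,\ u^*w)=(g^*a,\ 0,\ \kappa+g^*h)=g^*(a,c,h)-(0,\ D\kappa,\ -\kappa),$$
where the last equality uses $D\kappa=g^*c$. By (2), this says $j[\kappa]=(-1)^ng^*\mathrm{ch}_n^{\mathcal D}$. By (7), that is the assertion. ∎

**Proof of the Theorem.** By the definitions in §2.4 and the naturality of $j$, we may assume that $X$ is affine.

Let $x\in K_i^{\rm rel}(X)$ have image $x'\in K_i(X)$, and choose $S$ and $z$ for $x$. By (8), we may take $S'$ and $z'$ to be their images in $B\mathrm{GL}(R)$. Then $g$ is the composite of $X\otimes S\to X\otimes S'$ with $g'$. Using (9), Proposition 3, and the fact that $j$ commutes with the slant product, we get
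$$\mathrm{Ch}^{\mathcal D}_{n,i}(x')=(g^*\mathrm{ch}_n^{\mathcal D})/z
=j\big((-1)^{n-1}\mathrm{Ch}^{\rm rel}_n(g,\alpha)\big)/z
=j\big((-1)^{n-1}\mathrm{Ch}^{\rm rel}_{n,i}(x)\big).\qquad∎$$

## 4. Formula (7) is Tamme's class

Tamme defines the secondary class with iterated cones [T1, §2.3]. We unwind that definition. He uses logarithmic forms on chosen compactifications; these complexes include quasi-isomorphically into $L$.

He first replaces $L(Z)$ by the complex
$$\widetilde L^k(Z)=L^k(Z)\oplus A^k_\Delta(Z)\oplus A^{k-1}(Z),\qquad D(f,\varphi,e)=(Df,\ d\varphi,\ f-I\varphi-De),$$
which maps to $A_\Delta(Z)$ by the middle projection. His cones have differential $(x,y)\mapsto(-Dx,\ dy-\iota x)$, where $\iota$ is the defining map.

His universal refined class is the unique class in
$$H^{2n-1}\big(\mathrm{Cone}(\widetilde L(B)\xrightarrow{\ \pi^*\ }A_\Delta(E))\big)$$
lying over the Chern–Weil class $[I\theta]\in\mathrm{Fil}^nH^{2n}(B,\mathbf C)$. By (5) and $d\tau=\pi^*\theta$, the element $((c,\theta,\eta),\tau)$ is a cocycle lying over that class, so it represents the refined class.

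His secondary class is minus the pullback of the refined class by $(g,\alpha)$. It is therefore represented by
$$-\big((g^*c,\ g^*\theta,\ g^*\eta),\ \alpha^*\tau\big)\ \in\ \mathrm{Cone}\big(\widetilde L(Y)\to A_\Delta(Y)\big).\tag{10}$$
The cohomology of this cone is identified with $H^*(Y,\mathbf C)/\mathrm{Fil}^n$ as a quotient of $H^*(A_\Delta(Y))$.

Define a map from the cone to $A(Y)/L(Y)$ by
$$\Psi\big((f,\varphi,e),y\big)=Iy+e \pmod{L(Y)}.$$
It is a chain map, because it sends the differential of $((f,\varphi,e),y)$ to
$$I(dy-\varphi)-(f-I\varphi-De)=D(Iy+e)-f.$$
It restricts to $I$ on $A_\Delta(Y)$, so it induces the identification just described. Finally, it sends (10) to $-(I\alpha^*\tau+g^*\eta)=-\kappa$.

Thus (7) is the class $\widetilde{\mathrm{Ch}}{}^{\rm rel}_n(T,E,\alpha)$ of [T1], and the relative character in (9) is the one in his theorem.

## References

- [Be] A. Beilinson, *Higher regulators and values of L-functions*, J. Soviet Math. 30 (1985), 2036–2070.
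- [Ber] A. J. Berrick, *An approach to algebraic K-theory*, Pitman, 1982.
- [Bo] A. Borel, *Sur la cohomologie des espaces fibrés principaux et des espaces homogènes de groupes de Lie compacts*, Ann. of Math. 57 (1953), 115–207.
- [Bu] U. Bunke, *A regulator for smooth manifolds and an index theorem*, arXiv:1407.1379.
- [BNV] U. Bunke, T. Nikolaus, M. Völkl, *Differential cohomology theories as sheaves of spectra*, J. Homotopy Relat. Struct. 11 (2016), 1–66.
- [BT] U. Bunke, G. Tamme, *Regulators and cycle maps in higher-dimensional differential algebraic K-theory*, Adv. Math. 285 (2015); arXiv:1209.6451.
- [ChS] J. Cheeger, J. Simons, *Differential characters and geometric invariants*, Lecture Notes in Math. 1167, Springer, 1985, 50–80.
- [CS] S.-S. Chern, J. Simons, *Characteristic forms and geometric invariants*, Ann. of Math. 99 (1974), 48–69.
- [D2] P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971), 5–57.
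- [D3] P. Deligne, *Théorie de Hodge III*, Publ. Math. IHÉS 44 (1974), 5–77.
- [Du] J. Dupont, *Simplicial de Rham cohomology and characteristic classes of flat bundles*, Topology 15 (1976), 233–245.
- [DHZ] J. Dupont, R. Hain, S. Zucker, *Regulators and characteristic classes of flat bundles*, arXiv:alg-geom/9202023.
- [EV] H. Esnault, E. Viehweg, *Deligne–Beilinson cohomology*, in *Beilinson's conjectures on special values of L-functions*, Academic Press, 1988, 43–91.
- [Ka] M. Karoubi, *Homologie cyclique et K-théorie*, Astérisque 149 (1987).
- [T1] G. Tamme, *The relative Chern character and regulators*, thesis, Universität Regensburg, 2010; arXiv:1007.1385.
- [T2] G. Tamme, *Karoubi's relative Chern character and Beilinson's regulator*, Ann. Sci. Éc. Norm. Supér. (4) 45 (2012), 601–636.
- [W] C. Weibel, *Homotopy algebraic K-theory*, Contemp. Math. 83 (1989), 461–488.
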